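\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tpt}{$(\mathbf{2+2})$}
\DeclareMathOperator{\maxindist}{maxindist}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\levels}{levels}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Real zeros and indistinguishable elements]{Real zeros in the enumeration of \tpt-free posets by indistinguishable elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dukes, Kitaev, Remmel and Steingr\'imsson computed the generating function of \tpt-free posets by size, number of levels and indistinguishable elements. We locate the zeros of its coefficients. Let $F_n(u)$ count, by levels, the \tpt-free posets on $n$ elements in which at most $k$ elements are mutually indistinguishable. Equivalently, $F_n(u)$ counts ascent sequences with runs of length at most $k$ by ascents. We prove that $F_n$ has only real zeros for all large $n$ if and only if $k\le 30$. For $k\ge 31$, and for unrestricted posets, the coefficients of $F_n$ are not even log-concave when $n$ is large, although only $O(\sqrt n)$ zeros are nonreal. We also give an asymptotic formula for $F_n(u)$ at every complex $u\neq0$, for general weights on the classes of indistinguishable elements.
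\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the distribution of the number of levels in \tpt-free posets, also known as interval orders. Our starting point is the work of Dukes, Kitaev, Remmel and Steingr\'imsson~\cite{DKRS}, who refined the enumeration of Bousquet-M\'elou et al.~\cite{BCDK} so as to record indistinguishable elements.

Their generating function encodes one polynomial for each size $n$, counting posets by levels. Our main result decides, for every bound $k$ on the number of mutually indistinguishable elements, whether these polynomials are eventually real-rooted. The answer changes between $k=30$ and $k=31$. We first fix the terminology.

\subsection{Posets, matrices and ascent sequences}

Posets are finite and are counted up to isomorphism. A poset is \emph{\tpt-free} if no four of its elements induce a disjoint union of two 2-element chains. Its strict down-sets then form a chain, and if there are $d$ distinct ones we put $\levels(P)=d-1$.

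Elements that share both their strict down-set and their strict up-set are \emph{indistinguishable}. This partitions $P$ into \emph{classes}. We write $\maxindist(P)$ for the largest size of a class, and $\rep(P)$ for $|P|$ minus the number of classes. A poset with $\rep(P)=0$ is \emph{primitive}.

The \tpt-free posets with $n$ elements and $d$ strict down-sets correspond to the $d\times d$ upper triangular matrices of nonnegative integers with sum $n$ and no zero row or column. The nonzero entries are the sizes of the classes \cite{Fishburn,Jelinek}. They also correspond to ascent sequences of length $n$ with $d-1$ ascents, and there the classes become runs of equal letters \cite{BCDK,DKRS}.

\subsection{Weights}

Throughout, $\Lambda(t)=1+t+\lambda_2t^2+\lambda_3t^3+\cdots$ is a fixed series with nonnegative coefficients and positive radius of convergence. A class of size $i$ has weight $\lambda_i$, where $\lambda_1=1$, and a poset has the product of the weights of its classes. Let $a_{n,d}$ be the total weight of the \tpt-free posets with $n$ elements and $d$ strict down-sets, and let
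\[
F_n(u)=\sum_d a_{n,d}u^d .
\]
The choice $\Lambda_k=1+t+\cdots+t^k$ counts the posets with $\maxindist\le k$, and we allow $k=\infty$. The choice $\Lambda=1+t/(1-yt)$ gives $F_n(u)=u\,[t^n]G(u,1,y,t)$ for $n\ge1$, where, in the notation of~\cite{DKRS},
\[
G(u,1,y,t)=1+\sum_{P\ne\emptyset}u^{\levels(P)}y^{\rep(P)}t^{|P|}.
\]

\subsection{Enumerative results}

Dukes et al.~\cite{DKRS} found $G$ by the kernel method. They also showed that, for $\Lambda=\Lambda_k$,
\[
\sum_{n\ge0}F_n(1)t^n=\sum_{m\ge0}\prod_{i=1}^m\bigl(1-\Lambda(t)^{-i}\bigr).
\]
Jel\'inek~\cite{Jelinek} gave a simpler formula for the enumeration by levels and added further statistics. The asymptotics of $F_n(1)$ are due to Zagier~\cite{Zagier} for $\Lambda_\infty$, and to Hwang and Jin~\cite{HJ} for general $\Lambda$.

The closest earlier work is that of Hwang, Jin and Schlosser~\cite{HJS}, who proved that the number of levels is asymptotically normal. Their theorem concerns $F_n(u)$ near $u=1$, and the limit law does not depend on $\Lambda$. We know of no earlier result on the zeros of $F_n$.

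\subsection{Statements of main results}

\begin{theorem}\label{main}
Let $\Lambda=\Lambda_k$, where $1\le k\le\infty$.
\begin{enumerate}
\item[(i)] If $k\le30$ then, for all large $n$, the nonzero zeros of $F_n$ are negative and simple. In particular, $(a_{n,d})_d$ is log-concave and unimodal.
\item[(ii)] If $k\ge31$ then, for all large $n$, the sequence $(a_{n,d})_d$ is not log-concave. In particular, $F_n$ has nonreal zeros.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cory}
For $y\ge0$, the polynomial $[t^n]G(u,1,y,t)$ is real-rooted for all large $n$ if and only if $y=0$. The polynomial $[y^bt^n]G(u,1,y,t)$ is real-rooted whenever $n-b$ exceeds an absolute constant.
\end{corollary}

These follow from a criterion for general weights. Call a nonzero zero \emph{bad} if it is nonreal or multiple. For real $x$ with $e^x$ inside the disc of convergence of $\Lambda$, put
\[
K(x)=\log\Lambda(e^x),\qquad \chi(x)=K(x)K''(x)/K'(x)^2 .
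\]

\begin{theorem}\label{criterion}
The following hold for all large $n$.
\begin{enumerate}
\item[(a)] Every bad zero of $F_n$ satisfies $|u|\le e^{-c\sqrt n}$, where $c=c(\Lambda)>0$, and there are $O(\sqrt n)$ bad zeros.
\item[(b)] If $\Lambda$ is a polynomial with positive coefficients and $\chi<2$ everywhere, then $F_n$ has no bad zeros.
\item[(c)] If $\chi>2$ somewhere, then $(a_{n,d})_d$ is not log-concave.
\end{enumerate}
\end{theorem}

On the negative axis $F_n(u)$ is exponentially smaller than its largest term, so leading-order estimates for $a_{n,d}$ do not locate the zeros. We therefore estimate $F_n(u)$ itself. For $|\im s|<2\pi$ let
\[
\rho(s)=\int_s^{+\infty}\frac{x\,dx}{e^x-1},\qquad
W_n(s)=\sqrt{2\pi}\,\Gamma(n+\tfrac32)\,e^{(\lambda_2-1/2)\rho(s)-s/2}\rho(s)^{-n-3/2},
\]
where the power is continued from real $s$ (see Lemma~\ref{rho}).

\begin{theorem}\label{asymp}
Fix a real $\sigma_0$, a sufficiently small $\delta>0$, and a positive sequence $\epsilon_n\to0$. Uniformly for $\sigma_0\le\re s\le\epsilon_n\sqrt n$,
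\[
F_n(e^s)=\begin{cases}(1+o(1))W_n(s),&0\le\im s\le\pi-\delta,\\
(1+o(1))W_n(s)+W_n(s-2\pi i),&\pi-\delta<\im s\le\pi.\end{cases}
\]
\end{theorem}

At $s=0$ we have $\rho=\pi^2/6$, and we recover the leading terms of \cite{Zagier,HJ}.

Our proofs give no explicit lower bound on $n$. Some such bound is needed in Theorem~\ref{main}(i) when $k\ge6$, by Example~\ref{six}. For $k=1$ we expect real zeros for every $n$, but we have not proved this.

\subsection{Outline of the paper}

In Section~\ref{sec:exp} we derive two expansions from a functional equation of~\cite{DKRS}. Section~\ref{sec:crit} contains two local criteria for real zeros. We prove Theorem~\ref{asymp} in Section~\ref{sec:asymp} and Theorem~\ref{criterion} in Section~\ref{sec:zeros}. Finally, in Section~\ref{sec:thr}, we deduce Theorem~\ref{main} and Corollary~\ref{cory}.

\section{Two expansions of the generating function}\label{sec:exp}

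The letters $c$ and $C$ denote positive constants that may change from line to line. Let $N_d=d(d+1)/2$. Ignoring the conditions on rows and columns, and using $\lambda_i\le C^i$, we get
\begin{equation}\label{crude}
a_{n,d}\le[t^n]\Lambda(t)^{N_d}\le\bigl(C(1+d^2/n)\bigr)^n,\qquad F_n(1)\le(Cn)^n .
\end{equation}
We write $(a;Q)_j=\prod_{i=0}^{j-1}(1-aQ^i)$ and use the variables
\[
z=\log\Lambda(t),\quad Q=e^{-z},\quad u=e^s=\frac1{1-e^\alpha},\quad
\partial=\frac{\partial}{\partial\alpha}=u(u-1)\frac{\partial}{\partial u}.
\]
The local inverse of $z=\log\Lambda(t)$ is denoted $t(z)$.

It is shown in \cite[Section 4]{DKRS} that $H(u)=G(u,1,0,t)-1$ satisfies
\[
H(u)=\frac{t(1-u)}{1+tu}+u\Bigl(\frac{1+t}{1+tu}\Bigr)^2H\Bigl(\frac{u(1+t)}{1+tu}\Bigr).
\]
Inflating the elements of a primitive poset to classes replaces $1+t$ by $\Lambda(t)=e^z$. Hence
\[
\psi(\alpha,z)=\sum_{m\ge0}\psi_mz^m:=u\sum_{n\ge0}F_n(u)t^n
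\]
does not depend on $\Lambda$, and $\psi_m$ equals $uF_m$ for $\Lambda=e^t$. Since $\psi=u+u^2H(u)$, the equation becomes
\begin{equation}\label{FE}
\psi(\alpha-z,z)=(1-e^\alpha)\psi(\alpha,z)+u-1 .
\end{equation}
In particular $\mathcal L_m\psi=0$ for $m\ge1$, where
\[
\mathcal L_mY=\sum_{j=0}^m\frac{(-\partial)^jY_{m-j}}{j!}-e^{-s}Y_m .
\]
The following transformations are of a classical type (compare \cite{Fine}).

\begin{lemma}
With $x=u/(1-u)$ we have
\begin{align}
\psi&=\sum_{j\ge1}\frac{(Q;Q)_{j-1}}{1-e^{\alpha+jz}},\label{exp1}\\
\psi&=\sum_{m\ge0}E_mx^{m+1},\qquad E_m=\sum_{i=0}^m(-1)^i\prod_{l=i+1}^m(e^{lz}-1).\label{exp2}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{FE} determines the $\psi_m$ recursively. The right side $S$ of \eqref{exp1} satisfies it, because
\[
S(\alpha-z,z)-(1-e^\alpha)S(\alpha,z)=u-\sum_{j\ge1}Q^j(Q;Q)_{j-1}=u-1 .
\]
In terms of $x=-e^{-\alpha}$, equation \eqref{FE} reads $\psi(xe^z)=(1+1/x)\psi(x)-1/(1+x)$. This gives $E_0=1$ and $E_m=(e^{mz}-1)E_{m-1}+(-1)^m$, and \eqref{exp2} follows.
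\end{proof}

\section{Two criteria for real zeros}\label{sec:crit}

Both criteria use the following consequence of Hurwitz's theorem. Suppose that holomorphic functions, real on the real axis, converge locally uniformly to a function whose zeros are real and simple. Then on any compact set their zeros are eventually real and simple.

The first criterion involves second quotients of coefficients, as in the classical work of Hutchinson~\cite{Hutchinson}. Let $b_{n,j}>0$ for $l_n\le j\le n$, and put $D_{n,j}=\log(b_{n,j-1}b_{n,j+1}/b_{n,j}^2)$. Call this array \emph{regular} if every sequence $l_n\le j_n=O(\sqrt n)$, defined for infinitely many $n$, has a subsequence along which
\[
D_{n,j_n+i}\to-\kappa\quad\text{for each fixed $i$ for which this is defined}.
\]
Here $\kappa\in(0,\infty]$ must be independent of $i$, and must equal $\infty$ unless $j_n-l_n\to\infty$.

\begin{lemma}\label{theta}
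Let $(b_{n,j})$ be regular, and suppose that $M_n=\max_jb_{n,j}r_n^j$ is attained at $J_n\le(C-1)\sqrt n$. Let $S_n$ be holomorphic for $r_n/2<|w|<2r_n$ and real for real $w$, and suppose that, uniformly,
\[
S_n(w)=\sum_{l_n\le j\le C\sqrt n}(1+o(1))b_{n,j}w^j+O(e^{-n}M_n).
\]
Then, for large $n$, the zeros of $S_n$ on $|w|=r_n$ are real and simple.
\end{lemma}

\begin{proof}
Regularity gives $D_{n,j}\le-c$ throughout the sum, for large $n$. At $w=r_n$, the term of index $J_n+i$ is therefore $O(M_ne^{-c|i|(|i|-1)/2})$. So every subsequence of $S_n(r_n\xi)/(M_n\xi^{J_n})$ has a further subsequence converging on $1/2<|\xi|<2$, and we may apply regularity at $J_n$.

If $\kappa=\infty$, the limit is $1+\beta\xi^{\pm1}$ with $\beta\ge0$. Otherwise it is $\sum_{i\in\mathbb Z}e^{-\kappa i^2/2}(\beta\xi)^i$ with $\beta>0$, whose zeros are negative and simple by Jacobi's triple product.
\end{proof}

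The second criterion is the familiar argument with two conjugate dominant terms.

\begin{lemma}\label{waves}
Let $S_n$ and $\Psi_n$ be holomorphic for $|w|<\delta$, with $S_n$ real for real $w$. Suppose that $\im\Psi_n'\le-\kappa_n$ and $\Psi_n''=O(\kappa_n)$, where $\kappa_n\to\infty$, and that
\[
S_n(w)=(1+o(1))e^{\Psi_n(w)}+e^{\overline{\Psi_n(\bar w)}}\qquad(\im w\ge0).
\]
Then, for large $n$, $S_n$ has no zero $iy$ with $0<y<\delta$, and no multiple zero at $0$.
\end{lemma}

\begin{proof}
Write $\Psi_n'(0)=\beta-i\kappa$, so that $\kappa\ge\kappa_n$. At a zero $iy$, the difference $\re\Psi_n(iy)-\re\Psi_n(-iy)$ tends to $0$. This difference is at least $2\kappa_ny$ and equals $2\kappa y+O(\kappa_ny^2)$. Hence $\kappa y\to0$. But, locally uniformly in $\xi$,
\[
S_n(\xi/\kappa)\,e^{-\re\Psi_n(0)-\beta\xi/\kappa}=2\cos(\xi-\im\Psi_n(0))+o(1),
\]
and the zeros of the cosine are real and simple.
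\end{proof}

\section{Asymptotics in the complex plane}\label{sec:asymp}

We first estimate $\psi_m$ for large $u$, then carry the estimate inwards using \eqref{FE}, and finally pass from $z$ to $t$. Write $\sigma=\re s$ and $\mu=-\rho'(s)/\rho(s)$.

We have $\partial\rho=-s$. For large $\sigma$ this gives $\rho=\int_0^\alpha\log(1-e^x)\,dx$, whence
\begin{equation}\label{omega}
\omega:=-\rho/\alpha=s+1+O(\alpha).
\end{equation}
The error term is a convergent power series in $\alpha$ with real coefficients. Thus $\omega(s+2\pi il)=\omega(s)+2\pi il$, and $0\le\im\omega\le\pi$ when $0\le\im s\le\pi$.

\begin{lemma}\label{rho}
In the strip $|\im s|\le\pi$ we have $\rho\ne0$, and $|\rho|\to\infty$ as $\sigma\to-\infty$. For each $\sigma_0$ and all small $\delta$,
\[
\im\mu\ge\frac c{1+\sigma^2},\qquad|\mu'|\le\frac C{1+\sigma^2}\qquad(\sigma\ge\sigma_0,\ |\im s-\pi|\le2\delta).
\]
Consequently $|\rho(s-2\pi i)|>|\rho(s)|$ when $\sigma\ge\sigma_0$ and $0<\pi-\im s\le2\delta$.
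\end{lemma}

\begin{proof}
Clearly $\rho\sim s^2/2$ as $\sigma\to-\infty$. Let $f(x)=\log(1+1/x)$ and $f_1(x)=1/(1+x)$. For $|\im s|<\pi$,
\[
-\rho'(s)=\int_0^\infty\frac{f_1(x)}{x+u}\,dx,\qquad\rho(s)=\int_0^\infty\frac{f(x)}{x+u}\,dx .
\]
The first formula is elementary, and the second follows by differentiating and integrating by parts. So $\rho\neq0$ in the open strip. On $\im s=\pi$, with $u=-x_0$, the boundary values give $\im\rho=-\pi f(x_0)\ne0$ and
\[
|\rho|^2\im\mu=\pi\int_0^\infty\frac{f(x_0)f_1(x)-f_1(x_0)f(x)}{x-x_0}\,dx>0,
\]
since $f_1/f$ is strictly increasing. For large $\sigma$, \eqref{omega} gives $\mu=1-1/(s+1)+O(e^{-\sigma})$. The two bounds follow. Finally, $\im\mu$ is the derivative of $\log|\rho|$ with respect to $\im s$, and $|\rho(s-2\pi i)|=|\rho(\bar s+2\pi i)|$.
\end{proof}

\subsection{Large values of $u$}

Let $c_j(\alpha)=\prod_{i=1}^{j-1}(1-e^{i\alpha/j})$, with $i$ an integer index.

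\begin{lemma}\label{polar}
There is $\alpha_0>0$ such that, uniformly for $0<|\alpha|\le\alpha_0$,
\[
uF_n(u)=\sum_{j\ge1}\frac{c_j(\alpha)\,t'(-\alpha/j)}{j\,t(-\alpha/j)^{n+1}}+O\bigl((Cn)^n\bigr).
\]
\end{lemma}

\begin{proof}
The series converges, since $|c_j|\le|2\alpha|^{j-1}$. From the $j$th term of \eqref{exp1} subtract
\[
\frac{c_j(\alpha)\,t'(-\alpha/j)}{j\,(t(-\alpha/j)-t)} .
\]
The poles cancel, leaving a function holomorphic at $(\alpha,t)=(0,0)$. Now take the coefficient of $t^n$, to which only the terms $j\le n+1$ of \eqref{exp1} contribute. We see that $uF_n$ minus the stated series is holomorphic for $|\alpha|\le\alpha_0$. On $|\alpha|=\alpha_0$ both are $O((Cn)^n)$, and the maximum principle applies.
\end{proof}

With $B_{2r}$ the Bernoulli numbers, define the formal series
\[
\Phi=\sum_{r\ge0}\varphi_rz^r=\exp\Bigl(\frac z{24}+\sum_{r\ge1}\frac{B_{2r}}{(2r)!}(z\partial)^{2r-1}s\Bigr),
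\qquad J=e^{-\rho/z+s/2}\Phi .
\]
As $\partial s=u-1$, the $\varphi_r$ are polynomials in $u$. The expansion of $1/(1-e^{-z\partial})$ shows that
\begin{equation}\label{hom}
J(\alpha-z,z)=e^{-s}J(\alpha,z).
\end{equation}

For bounded $u$, Cauchy's estimate bounds the coefficient of $z^r$ in $\log\Phi$ by $(Cr)^r$. The truncation of $\log\Phi$ at order $R$ is then bounded for $|z|\le1/(2CR)$. Applying Cauchy's estimate to its exponential gives $|\varphi_r|\le(Cr)^r$. In the same way, $|\varphi_r\alpha^r|\le(Cr)^r$ for $0<|\alpha|\le1$. Put
\[
A_m^R(s)=\sqrt{2\pi}\,e^{s/2}\sum_{0\le r<R}\varphi_r\,\Gamma(m+\tfrac32-r)\,\rho^{r-m-3/2}.
\]

\begin{lemma}\label{large}
There are $\sigma_1,\epsilon_1>0$ such that, for $\sigma_1\le\sigma\le\sqrt m$, $0\le\im s\le\pi$ and $1\le R\le\epsilon_1m/\sigma$,
\[
\psi_m=A_m^R(s)+A_m^R(s-2\pi i)+O\bigl((e^{-cm/\sigma^2}+2^{-R})|A_m^1(s)|\bigr).
\]
At both points, $A_m^R=(1+O(\sigma/m))A_m^1$.
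\end{lemma}

\begin{proof}
The term of index $r$ in $A_m^R$ is at most $(Cr\sigma/m)^r\le2^{-r}$ times the first term, if $\epsilon_1$ is small. This proves the last claim and lets us assume $R=\lfloor\epsilon_1m/\sigma\rfloor$.

Put $z=-\alpha/j$ and $g(x)=\log((e^x-1)/x)$. Then $c_j=(j-1)!\,z^{j-1}\exp\sum_{l=1}^{j-1}g(-lz)$. Apply Stirling's series to the factorial and the Euler--Maclaurin formula to the sum. At order $R$ both remainders are $O((CR/j)^R)$, since $g$ is holomorphic for $|x|<2\pi$. Exponentiating gives
\begin{equation}\label{EM}
c_j=\sqrt{2\pi/z}\;e^{-j\omega+s/2}\Bigl(\sum_{r<R}\varphi_rz^r+O\bigl((CR/j)^R\bigr)\Bigr).
\end{equation}
(For $j\ge CR$ use the truncation argument above. For smaller $j$, the case $R=1$ suffices.)

Lemma~\ref{polar}, with $\Lambda=e^t$, says that $\psi_m=(-\alpha)^{-m-1}\sum_jc_jj^m+O((Cm)^m)$. Insert \eqref{EM} and use the Lipschitz summation formula
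\[
\sum_{j\ge1}j^{p-1}e^{-j\omega}=\Gamma(p)\sum_{l\in\mathbb Z}(\omega+2\pi il)^{-p}\qquad(p>1,\ \re\omega>0).
\]
The terms $l=0,-1$ give the two main terms. We measure everything else relative to $|A_m^1(s)|$.

For the other $l$ we have $|\omega+2\pi il|^2\ge|\omega|^2+l^2$. They contribute
\[
O\Bigl(\sum_{l\ge1}(1+l^2/|\omega|^2)^{-m/4}\Bigr)=O(e^{-cm/\sigma^2}).
\]
By the same summation formula at $\re\omega$, the error in \eqref{EM} contributes $O(2^{-R}(|\omega|/\re\omega)^m)=O(2^{-R}e^{Cm/\sigma^2})$. The term $O((Cm)^m)$ contributes $O((C|\rho|)^m)$. Both are $O(e^{-cm/\sigma})$ if $\sigma_1$ is large.
\end{proof}

\subsection{Bounded values of $u$}

We may assume $\sigma_0<0$. Let $T$ be the maximum of $|\rho|$ for $\sigma\ge\sigma_0$, $|\im s|\le\pi$. Choose $\sigma_2$ so that $|\rho|>5T$ in this strip when $\sigma\le\sigma_2+1$. We work on the rectangle
\[
\sigma_2-1\le\sigma\le\sigma_1+1,\qquad|\im s|\le\pi+2\delta,
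\]
with $\delta$ small enough for Lemma~\ref{rho}. Fix a small $\epsilon>0$, and let $A_m=A_m^R$ with $R=\lfloor\epsilon m\rfloor+1$. The term of index $r$ is at most $(Cr/m)^r\le2^{-r}$ times the first, so $A_m=(1+O(1/m))A_m^1$.

We shall use the following estimate. Suppose that holomorphic functions satisfy $|Y_l|\le M\,l!\,\tau^{-l}$ for $l\le m$, where $\tau$ is a positive Lipschitz function. Then, away from the boundary and for large $m$,
\begin{equation}\label{cauchy}
|\partial^jY_{m-j}|/j!\le C2^{-j}M\,m!\,\tau^{-m}\qquad(0\le j\le m).
\end{equation}
This is Cauchy's estimate on a circle of radius $2e\max\tau/m$ in $\alpha$, combined with $m!/(m-j)!\ge(m/e)^j$. Small translations of $\alpha$ act holomorphically on $u$, so such estimates are uniform near $u=1$ too.

\begin{lemma}\label{approx}
On the rectangle, $\mathcal L_mA=O(e^{-cm}|A_m^1|)$.
\end{lemma}

\begin{proof}
By \eqref{cauchy}, we may discard the terms $j\ge R$ of $\mathcal L_mA$, and replace $A_{m-j}$ by $A_{m-j}^R$ in the others. Let $J_R=e^{-\rho/z+s/2}\sum_{r<R}\varphi_rz^r$. Then
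\[
\Pi(z)=e^{\rho/z-s/2}\Bigl(\sum_{j<R}\frac{(-z\partial)^jJ_R}{j!}-e^{-s}J_R\Bigr)
\]
is a polynomial $\sum_{r<2R}\Pi_rz^r$. Write $\Gamma(p)\rho^{-p}=\int e^{-\rho w}w^{p-1}dw$, along a ray with $\re(\rho w)>0$, and put $z=1/w$. What remains of $\mathcal L_mA$ is then
\begin{equation}\label{remains}
\sqrt{2\pi}\,e^{s/2}\sum_{r<2R}\Pi_r\Gamma(m+\tfrac32-r)\rho^{r-m-3/2}.
\end{equation}

Let $B=4\max|\rho|$. On $|z|=B/m$, Cauchy's estimate with radius $2|z|$ shows that $\Pi(z)$ differs by $O(2^{-R})$ from
\[
e^{\rho/z-s/2}\bigl(J_R(\alpha-z,z)-e^{-s}J_R(\alpha,z)\bigr).
\]
This function is holomorphic and bounded for $|z|\le1/(CR)$, and by \eqref{hom} it vanishes to order $R$ at $0$. By Schwarz's lemma it is $O(2^{-R})$ on $|z|=B/m$, if $\epsilon$ is small. Hence $\Pi_r=O(2^{-R}(m/B)^r)$, and \eqref{remains} is $O(2^{-R}|A_m^1|)$.
\end{proof}

For $u=e^s$ with $|\im s|\le\pi$, define
\[
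X_m(u)=\begin{cases}0,&\sigma\le\sigma_2\text{ or }u=0,\\
A_m(s),&\sigma>\sigma_2,\ |\im s|\le\pi-\delta,\\
A_m(s)+A_m(s\mp2\pi i),&\sigma>\sigma_2,\ \pm\im s>\pi-\delta.\end{cases}
\]
The next proposition is modelled on the continuation of holomorphic solutions across noncharacteristic boundaries~\cite{Zerner}. Its last step resembles Roe's characterization of the sine function~\cite{Roe}.

\begin{proposition}\label{prop}
For $\sigma_0\le\sigma\le\sigma_1$ and $|\im s|\le\pi$, we have $\psi_m=X_m+O(e^{-cm}|A_m^1(s)|)$.
\end{proposition}

\begin{proof}
For a small $\eta>0$ put
\[
\tau(u)=\min\{(1-\eta)|\rho(s)|+2\eta T,\ 4T\}.
\]
This is continuous on the disc $|u|\le e^{\sigma_1+1}$, and $\tau\ge|\rho|+\eta T$ for $\sigma\ge\sigma_0$. So it suffices to prove that
\[
M_m=\sup\bigl\{|\psi_l-X_l|\,\tau^l/l!\ :\ l\le m,\ |u|\le e^{\sigma_1+1}\bigr\}
\]
is bounded.

If $\eta$ is small, then Lemmas~\ref{rho}, \ref{large} and~\ref{approx} and the choice of $\sigma_2$ show that the following are all $O(m!\,\tau^{-m})$:
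\begin{itemize}
\item the difference $\psi_m-X_m$, when $\sigma\ge\sigma_1$;
\item each term of $X_m$, near the curves where it is switched on or off;
\item the result of applying $\mathcal L_m$ to each term of $X_m$.
\end{itemize}

Suppose that $M_m\to\infty$. For infinitely many $m$ there is then a point $u_m$ at which $|\psi_m-X_m|\tau^m/m!\ge M_m/2$. This expression is subharmonic near $u=0$ and near $u=1$, so we may keep $u_m$ away from both points. Passing to a subsequence, $u_m\to u_*=e^{s_*}\ne1$, where $\re s_*\le\sigma_1$ and $|\im s_*|\le\pi$.

Near $u_*$ we use $\alpha$ as a coordinate. Let $Y_l$ be $\psi_l$ minus the expression that defines $X_l$ at $u_*$. Then $Y_l$ is holomorphic in a fixed neighbourhood of $u_*$, and
\[
|Y_l|\le2M_m\,l!\,\tau^{-l},\qquad\mathcal L_lY=O(l!\,\tau^{-l})\qquad(1\le l\le m).
\]
Let $\alpha_m$ correspond to $u_m$. For each fixed $l\ge0$ consider the functions
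\[
\zeta\longmapsto\frac{m^l\,\tau(u_m)^m}{M_m\,m!}\,Y_{m-l}(\alpha_m+\zeta/m).
\]
Since $|\partial\rho|=|s|$, the local Lipschitz constant of $\tau$ at $u_*$ is at most $\beta=(1-\eta)|s_*|$. By Montel's theorem, along a subsequence these functions converge to entire functions $y_l$ with
\[
|y_0(0)|\ge\tfrac12,\qquad|y_l(\zeta)|\le2\tau(u_*)^le^{\beta|\zeta|/\tau(u_*)}.
\]
By \eqref{cauchy} we may pass to the limit in the recurrence, obtaining
\[
\sum_{j\ge0}(-1)^jy_{l+j}^{(j)}/j!=e^{-s_*}y_l .
\]
The numbers $v_l=y_l^{(l)}(0)$ therefore satisfy
\begin{equation}\label{veq}
\sum_{j\ge0}\frac{(-1)^j}{j!}v_{l+j}-e^{-s_*}v_l=0\qquad(l\ge0),
\end{equation}
and Cauchy's estimate gives $|v_l|\le C\sqrt{l+1}\,\beta^l$.

The function $e^{-x}-e^{-s_*}$ has no zero in $|x|<|s_*|$. Let $\sum_le_lx^l$ be its reciprocal. Multiply \eqref{veq} by $e_l$ and sum over $l$. The double sum converges absolutely because $\beta<|s_*|$, and it equals $v_0$. Thus $y_0(0)=0$, a contradiction.
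\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymp}]
Lemma~\ref{large} and Proposition~\ref{prop} give, uniformly for $n/2\le m\le n$,
\[
\psi_m=(1+o(1))A_m^1(s)+A_m^1(s-2\pi i).
\]
The last term is to be omitted when $\im s\le\pi-\delta$. (For $\sigma\ge\sigma_1$ it is then negligible, by \eqref{omega}.) Now
\[
uF_n=\sum_j\gamma_{n,j}\psi_{n-j},\qquad\gamma_{n,j}=[t^j]\bigl(t^{-1}\log\Lambda(t)\bigr)^{n-j}.
\]
Cauchy's estimate on $|t|=cj/n$ gives $|\gamma_{n,j}|\le(Cn/j)^j$, and for fixed $j$ we have $\gamma_{n,j}/n^j\to(\lambda_2-\frac12)^j/j!$. Also $|A_{n-j}^1/A_n^1|\le(C/n)^j$ for $j\le n/2$, and this ratio is asymptotic to $(\rho/n)^j$ for fixed $j$.

By \eqref{crude}, the terms $j>n/2$ total at most $C^nn^{n/2}\max(1,|u|)^{n/2+1}$. This is $o(|A_n^1|)$, because $\rho=O(\max(1,|u|)^{-1/2})$. Dominated convergence completes the proof.
\end{proof}

\section{The location of the zeros}\label{sec:zeros}

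Suppose that $F_n$ has a bad zero $u_n$ for infinitely many $n$. We may assume that $\im u_n\ge0$. After passing to a subsequence, $\ell_n=\log|u_n|$ falls under one of four cases:
\[
\begin{array}{ll}
\text{(I)}\ \ \ell_n\ge c\sqrt n;&\text{(II)}\ \ \ell_n\ge-C\text{ and }\ell_n=o(\sqrt n);\\[2pt]
\text{(III)}\ \ \ell_n\to-\infty\text{ and }\ell_n=o(\sqrt n);\quad&\text{(IV)}\ \ \ell_n\le-c\sqrt n.
\end{array}
\]
We show that the first three are impossible for every $\Lambda$.

\subsection{Cases I and II}

In Case I put $w=-\alpha\sim1/u$ and $b_{n,j}=j!\,j^{n-j}$. Lemma~\ref{polar} gives
\[
w^{n+2}uF_n=\sum_{j\ge1}b_{n,j}w^je^{O((j+n)|w|)}+O\bigl((Cn|w|)^n|w|^2\bigr).
\]
The array is regular, since $D_{n,j}=n\log(1-j^{-2})+O(j^{-2})$. With $j_0=\lceil\sqrt n\rceil$ we have $b_{n,j}\le(j/j_0)^nb_{n,j_0}$ for $j\ge j_0$. As $|w|\le e^{-c\sqrt n}$, the terms with $j>(C-1)\sqrt n$ total $O(e^{-n}M_n)$ for large $C$, and so does the error term. Lemma~\ref{theta} excludes Case I.

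In Case II, Theorem~\ref{asymp} excludes $\arg u_n\le\pi-\delta$. Otherwise put $s=\ell_n+\pi i-w$ and $\Psi_n(w)=\log W_n(s)$, so that $\Psi_n'=-(n+\frac32)\mu(s)+O(1)$. By Lemma~\ref{rho} and Theorem~\ref{asymp}, Lemma~\ref{waves} applies with $\kappa_n=cn/(1+\ell_n^2)$. This excludes Case II.

\subsection{Case III}

We use the saddle point method in the following standard form. Suppose that $f_n\to f$ uniformly in a complex neighbourhood of an arc, on which $\re f$ has a strict maximum at an interior nondegenerate critical point $\xi_0$ of $f$. Then $\int e^{nf_n}$ is nonzero for large $n$ and equals $e^{n(f(\xi_0)+o(1))}$. This holds uniformly under small holomorphic perturbations of $f$, with $\xi_0$ moving accordingly.

Let $x=u/(1-u)=e^X$, and let $-L$ be the value of $\re X$ at $u_n$. Put
\[
m_0=2n/L,\qquad\kappa=2n/L^2,\qquad M=(\kappa/e)^n .
\]
Then $\kappa\to\infty$, $\kappa=o(m_0)$ and $m_0=o(n)$. By \eqref{exp2}, we must study
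\[
S(X)=\sum_{m\ge0}E_{m,n}e^{mX},\qquad E_{m,n}=[t^n]E_m=\sum_{d\le m}(-1)^{m-d}\binom md a_{n,d},
\]
for $|\re X+L|\le1$ and $0\le\im X\le\pi$. Write $m=\nu m_0$, and fix a small $\eta>0$.

\smallskip\emph{Truncation.}
We have $|E_{m,n}|\le2^m\Lambda(t)^{N_m}t^{-n}$ for $t>0$. For $\nu\ge\frac13$, the choice $t=1/(\kappa\nu^2)$ gives
\[
|E_{m,n}e^{mX}|\le\kappa^n\exp\bigl(n(1+2\log\nu-2\nu+o(1+\nu))\bigr).
\]
For $\nu<\frac13$ take $t=9/\kappa$. Let $m_\pm$ be half-integers nearest to $(1\pm\eta)m_0$. It follows that the terms outside $[m_-,m_+]$ total $O(e^{-cn}M)$.

\smallskip\emph{Interpolation.}
For the remaining $m$, write $E_{m,n}$ as a Cauchy integral over $|z|=1/\kappa$. Where $|\arg z|\ge\pi/3$, formula \eqref{exp2} gives $|E_m|\le e^{n(\nu^2/2+o(1))}$. On the arc $|\arg z|\le\pi/3$ we have $|Q|^m\to0$. There, Euler's identity $\sum_{i\ge0}(-1)^iQ^{N_i}/(Q;Q)_i=(Q;Q)_\infty$ gives
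\[
E_m=e^{N_mz}(Q;Q)_m(Q;Q)_\infty+O(1).
\]
At a further cost of $O(e^{-cn}M)$ in $S$, we may thus replace $E_{m,n}$ by
\[
\mathcal E(m)=\frac1{2\pi i}\int_{\text{arc}}e^{zm(m+1)/2}\frac{(Q;Q)_\infty^2}{(Q^{m+1};Q)_\infty}\frac{t'(z)\,dz}{t(z)^{n+1}} .
\]
This is holomorphic in $m$ for $|\nu-1|\le3\eta$, and real for real $m$. The infinite products have logarithms $O(\kappa)=o(n)$. With $z=\xi/\kappa$, the integrand is therefore $\kappa^n\exp(n(\nu^2\xi-\log\xi+o(1)))\,d\xi$. The saddle point method gives $\mathcal E\neq0$ and
\begin{equation}\label{interp}
\mathcal E(m)=\kappa^n\exp\bigl(n(1+2\log\nu+o(1))\bigr).
\end{equation}

Apply the method again, to $I(X)=\int_{m_-}^{m_+}\mathcal E(m)e^{mX}dm$. For $-X/L$ in a fixed complex neighbourhood of $1$ we get $I=e^\Psi$, with $\Psi$ holomorphic and
\[
\Psi(X)=\log M-2n\log(-X/L)+o(n).
\]
For $X+L=O(1)$, Cauchy's estimate yields $\Psi''\sim\kappa$. Since $\Psi'$ is real on the real axis,
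\begin{equation}\label{Iest}
\im\Psi'(X)=\kappa(\im X+o(1)),\qquad|I(X)|=|I(\re X)|\,e^{-\kappa((\im X)^2/2+o(1))}.
\end{equation}

\smallskip\emph{Summation.}
Let $\gamma_\pm$ be the rectangular path from $m_-$ to $m_+$ whose horizontal side has height $\pm2\pi\kappa$. By the residue theorem,
\[
\sum_{m_-<m<m_+}\!\!\mathcal E(m)e^{mX}=I(X)+I(X-2\pi i)
+\int_{\gamma_+}\!\frac{\mathcal E(m)e^{m(X+2\pi i)}}{1-e^{2\pi im}}dm
+\int_{\gamma_-}\!\frac{\mathcal E(m)e^{m(X-4\pi i)}}{1-e^{-2\pi im}}dm .
\]
The vertical sides contribute $O(e^{-cn}M)$. By \eqref{interp} and Cauchy's estimate, $|(\log\mathcal E)''|\le5/(4\kappa)$ between the two paths. Moreover $(\log\mathcal E)'$ is real on the real axis. So the horizontal sides contribute at most
\[
C|I(\re X)|\exp\bigl(\tfrac52\pi^2\kappa-4\pi^2\kappa\bigr)=o(|I(X)|).
\]
As $|I(X)|=Me^{o(n)}$, we conclude that $S(X)=(1+o(1))I(X)+I(X-2\pi i)$.

By \eqref{Iest}, this has no zero with $\im X\le\pi-1$. Lemma~\ref{waves}, with $X=-L+\pi i-w$ and $\delta=1$, covers the remaining values. This excludes Case III.

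\subsection{Case IV}

This is the only case in which the shape of $\Lambda$ matters. Let $D_{n,d}=\log(a_{n,d-1}a_{n,d+1}/a_{n,d}^2)$.

\begin{lemma}\label{dense}
If $n/N_d\to K'(x)$, then
\[
D_{n,d}\to K(x)-2K'(x)^2/K''(x).
\]
If $\Lambda$ is a polynomial of degree $k$ with positive coefficients, $n\le kN_{d-1}$ and $n/N_d\to k$, then $D_{n,d}\to-\infty$.
\end{lemma}

\begin{proof}
For real $d$ let $g(d)=\inf_x(N_dK(x)-nx)$. At the minimizing $x$ we have $N_dK'=n$, and implicit differentiation gives
\begin{equation}\label{gpp}
g''(d)=K-\frac{(d+1/2)^2}{N_d}\,\frac{K'^2}{K''}.
\end{equation}
Fill the $N=N_d$ cells of an upper triangular matrix independently, using the value $i$ with probability $\lambda_ie^{ix-K(x)}$, where $\lambda_0=1$. Let $Z_j$ be the sum of $j$ such entries. Then
\[
a_{n,d}=e^{g(d)}\Pr(Z_N=n)\,p_{n,d},
\]
where $p_{n,d}$ is the probability of having no zero row or column, given that $Z_N=n$. Under this conditioning, $j$ given cells vanish with probability
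\begin{equation}\label{vanish}
e^{-jK}\Pr(Z_{N-j}=n)/\Pr(Z_N=n).
\end{equation}

In the first case, the local limit theorem gives $\Pr(Z_N=n)\sim(2\pi NK'')^{-1/2}$. It also shows that \eqref{vanish} is $O(e^{-jK})$ for $j\le d$, and is asymptotic to $e^{-jK}$ for fixed $j$. There is one row and one column of each length $j$, and those of bounded length are disjoint for large $d$. Inclusion--exclusion on the short ones and a union bound on the rest give
\[
p_{n,d}\to\prod_{j\ge1}(1-e^{-jK})^2>0.
\]
The same limits hold for $d\pm1$, so \eqref{gpp} gives the claim.

In the second case let $\Delta=\Delta_d=kN-n=o(N)$. If $\Delta=0$, all entries equal $k$. Otherwise an entry equals $k-1$ with probability asymptotic to $\Delta/N$, and is smaller with probability $O(\Delta^2/N^2)$. Use the local limit theorem when $\Delta\to\infty$, and the Poisson limit when $\Delta$ is bounded. They show that $\Pr(Z_N=n)$ has exact order $(1+\Delta)^{-1/2}$, and that \eqref{vanish} is again $O(e^{-jK})$. As $K\to\infty$, we get $p_{n,d}\to1$.

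Here $K'\to k$, $K''\sim\Delta/N$ and $K=O(\log(N/\Delta))$. So \eqref{gpp} gives
\[
D_{n,d}\le-\frac{cN}{\Delta_{d+1}}+\frac12\log\frac{1+\Delta_d}{1+\Delta_{d-1}}+O(1).
\]
The first term tends to $-\infty$. The logarithm is bounded if $\Delta_{d-1}\ge d$. Otherwise it is $O(\log n)$, while the first term is at most $-c\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
(a) Since Cases I--III cannot occur, the bad zeros satisfy $|u|\le r=e^{-c\sqrt n}$ for some $c>0$. Let $\mathcal M(r)$ be the geometric mean of $|F_n|$ on $|u|=r$. By \eqref{crude}, $\mathcal M(\sqrt r)\le F_n(\sqrt r)\le e^{Cn}$. For $d=\lceil\sqrt{2n}\rceil$ there is a primitive poset, so $a_{n,d}\ge1$. Expressing this coefficient through the zeros gives $\mathcal M(r)\ge a_{n,d}r^d/\binom nd\ge e^{-Cn}$. By Jensen's formula, the number of zeros in $|u|\le r$ is $O(n/\log(1/r))=O(\sqrt n)$.

(b) Let $k=\deg\Lambda$, and let $l_n$ be the least $d$ with $kN_d\ge n$. The function $K'$ maps the real line onto $(0,k)$, so Lemma~\ref{dense} and the hypothesis $\chi<2$ show that $(a_{n,d})$ is regular. We have $l_n=O(\sqrt n)$ and $a_{n,l_n}\ge c^n$. In Case IV, take $r_n=|u_n|$. By \eqref{crude}, for large $C$,
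\[
\sum_{d>(C-1)\sqrt n}a_{n,d}(2r_n)^d=O\bigl(e^{-n}a_{n,l_n}r_n^{l_n}\bigr).
\]
Lemma~\ref{theta} therefore excludes Case IV as well.

(c) Choose $d$ with $n/N_d\to K'(x)$, where $\chi(x)>2$. The limit in Lemma~\ref{dense} is then positive.
\end{proof}

\section{Posets with a bounded number of indistinguishable elements}\label{sec:thr}

It remains to compare $\chi$ with $2$ when $\Lambda=\Lambda_k$.

\begin{proposition}\label{threshold}
If $k\le30$ then $\chi<2$ everywhere. If $31\le k\le\infty$ then $\chi>2$ somewhere.
\end{proposition}

\begin{proof}
Write $t=e^x=e^{-\theta}$. For $k=\infty$ we have $\chi=-\log(1-t)/t$, which is unbounded. For finite $k$ let $h=k+1$, so that $\Lambda=(1-t^h)/(1-t)$. Then
\[
\theta K'=p(\theta)-p(h\theta),\quad\theta^2K''=q(\theta)-q(h\theta),\quad
p(\theta)=\frac\theta{e^\theta-1},\quad q(\theta)=\frac{\theta^2e^\theta}{(e^\theta-1)^2}.
\]
The function $q$ is even. On the positive axis it decreases from $1$ to $0$, while $q(\theta)+\theta^2/12$ and $p(\theta)+\theta/2$ increase.

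\smallskip\emph{The range $x\ge0$.}
Here $K'\ge k/2$, $K\le\log h+xK'$ and $K''\le\min\{x^{-2},\,k(k+2)/12\}$. Hence, for $1\le k\le30$,
\[
\chi\le\frac{k+2}{3k}\log(k+1)+\sqrt{\frac{k+2}{3k}}<1.82 .
\]

\smallskip\emph{Reduction to $h=31$ and $h=32$.}
Let $\theta>0$, and allow real $h\ge2$. We have
\begin{align*}
K'^2-tK''&=\frac{ht^h}{1-t^h}\Bigl(\frac{h(t+t^h)}{1-t^h}-\frac{2t}{1-t}\Bigr)\ge0,\\
K'-\frac{\Lambda-1}2&=\frac{t+t^h}{2(1-t)}-\frac{ht^h}{1-t^h}\ge0 .
\end{align*}
The first inequality is equivalent to $(h-2)\sinh\frac{h\theta}2\ge h\sinh\frac{(h-2)\theta}2$. The second follows from $t+t^h\ge2t^{(h+1)/2}$ and $\sinh\frac{h\theta}2\ge h\sinh\frac\theta2$.

Suppose that $\chi\ge2$. The first inequality gives $\chi\le K/t\le-\log(1-t)/t$, which forces $\theta<0.23$ and $K>1.58$. The second then gives $K'\ge(e^K-1)/2>1.2K$. Differentiating with $h\theta$ held fixed, we obtain
\[
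\frac{\partial\log\chi}{\partial\theta}\le-\frac1{(e^\theta-1)K}+\frac1{\theta K'}<0,
\]
since $e^\theta-1<1.13\,\theta$. So if $\chi\ge2$ at some $\theta>0$ for one value of $h$, then $\chi>2$ at some $\theta>0$ for every larger $h$.

For $h=32$ and $\theta=0.16$ we have $\chi>2.01$. It remains to show that $\chi<2$ for $h=31$ and $0\le\theta\le0.23$.

\smallskip\emph{The case $h=31$.}
Write $\chi=K\cdot\Lambda^2K''/(\Lambda K')^2$. The factor $\Lambda^2K''=\sum_{0\le i<j\le30}(i-j)^2t^{i+j}$ is log-convex in $\theta$. The second derivative of $\log(\Lambda K')$ is the variance of a distribution on $\{1,\dots,30\}$, so it is at most $29^2/4$. Finally, $(\log K)''\ge-(K'/K)^2\ge-(15/1.58)^2$ on our interval. Thus $(\log\chi)''\ge-512$.

On a subinterval of length $\ell$, the function $\chi$ is therefore at most $e^{64\ell^2}$ times its larger endpoint value. The following values of $\chi$ are rounded upwards.
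\[
\begin{array}{|c||c|c|c|c|c|c|c|c|}\hline
\theta&0&0.05&0.08&0.10&0.12&0.135&0.145&0.154\\\hline
\chi&1.221&1.594&1.776&1.869&1.935&1.967&1.981&1.989\\\hline\hline
\theta&0.161&0.168&0.175&0.182&0.19&0.20&0.214&0.23\\\hline
\chi&1.992&1.993&1.992&1.989&1.984&1.975&1.958&1.934\\\hline
\end{array}
\]
On each of the fifteen subintervals the resulting bound is less than $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cory}]
The theorem follows from Theorem~\ref{criterion}, Proposition~\ref{threshold} and Newton's inequalities.

In the corollary, $y=0$ is the case $k=1$. For $y>0$, the series $\Lambda=1+t/(1-yt)$ has a simple pole at $1/y$. There $K\to\infty$ and $K''/K'^2\to1$, so Theorem~\ref{criterion}(c) applies. Finally, distributing $n$ elements among $n-b$ classes gives
\[
[y^bt^n]G(u,1,y,t)=\binom{n-1}b\,[t^{n-b}]G(u,1,0,t).\qedhere
\]
\end{proof}

We end by showing that Theorem~\ref{main}(i) does not extend to all $n$.

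\begin{example}\label{six}
For $k\ge6$ we have $F_6(u)=u+15u^2+71u^3+98u^4+31u^5+u^6$; see \cite[A137251]{OEIS}. Its nonzero zeros are the numbers $-1/x$, where $x$ is a root of
\[
x^5-15x^4+71x^3-98x^2+31x-1=x^2\bigl((x-3)(x-6)^2+10-x\bigr)+31x-1 .
\]
This polynomial is positive for $x\ge3$, but its five roots sum to $15$. So they are not all real.
\end{example}

\end{document}
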